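\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cO}{\mathcal O}

\title{The Stretch Factor of the Best Plane Spanner\\ Is Less Than the Chain Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite set of points in the plane. A \emph{plane $t$-spanner} of $S$ is a crossing-free straight-line graph on $S$ whose distances are at most $t$ times the Euclidean distances. The smallest $t$ that works for every $S$ has been sought since the 1980s. All record upper bounds have come from Delaunay triangulations. The latest ones are estimates of the worst stretch factor $\rho$ of a chain of disks, which is now known to lie between $1.5932$ and $1.5949$.

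We prove that the answer is not $\rho$. There is an absolute constant $\varepsilon>0$ such that every $S$ has a plane $(\rho-\varepsilon)$-spanner. This is better than any bound that the analysis of chains can give, however far it is refined. The construction also works on polyhedral surfaces. There the worst stretch factor of the Delaunay triangulation is exactly $\rho$, so the Delaunay triangulation is not an optimal spanner.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane, and let $G$ be a straight-line graph on $S$. The \emph{stretch factor} of $G$ is the largest value of $d_G(u,v)/\|uv\|$, where $d_G$ is the shortest path distance in $G$. Let $t^*$ be the least number such that every $S$ carries a crossing-free graph with stretch factor at most $t^*$. Determining $t^*$ is a central open problem on plane spanners~\cite{BS,NS}.

The lower bound on $t^*$ has risen from $\sqrt2$~\cite{Chew} to $1.4308$~\cite{DG} and then to $1.44116$~\cite{FKP}. Chew~\cite{Chew} proved $t^*\le2$ with a Delaunay triangulation whose empty regions are triangles. Later progress came from the worst stretch factor $t_D$ of the Euclidean Delaunay triangulation. Dobkin, Friedman and Supowit~\cite{DFS} bounded $t_D$ by $5.08$, and Keil and Gutwin~\cite{KG} by $2.42$. Xia~\cite{Xia} introduced chains of disks, whose worst stretch factor $\rho$ we call the \emph{chain constant}, and proved $t_D\le\rho\le1.998$. Bose et al.~\cite{BDLSV} showed $t_D>\pi/2$, and Xia and Zhang~\cite{XZ} showed $t_D\ge1.5932$. Recently Mo, Cheng and Ding~\cite{MCD} proved $\rho\le1.5949$, which is the best published bound on $t^*$. So this line of work is nearly exhausted. It has remained open whether some other plane graph can do better than $\rho$.

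We show that one can, in a setting more general than the plane. A \emph{Delaunay surface} is a compact orientable surface, possibly with boundary, glued from finitely many Euclidean triangles so that the two angles opposite each interior edge sum to at most $\pi$. These are the intrinsic Delaunay triangulations of polyhedral surfaces~\cite{BoS}. We call the vertices \emph{sites}, write $D$ for the graph of the triangulation, and write $\|uv\|$ for the distance on the surface.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that every Delaunay surface carries a crossing-free graph $G$ of straight segments between sites, containing all boundary edges, with $d_G(u,v)\le(\rho-\varepsilon)\|uv\|$ for all sites $u,v$.
\end{theorem}

\begin{theorem}\label{thm:exact}
The supremum of the stretch factor of $D$ over all Delaunay surfaces is exactly $\rho$.
\end{theorem}

A Delaunay triangulation of a planar point set is a Delaunay surface, so we obtain the following.

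\begin{corollary}\label{cor:main}
Every finite planar point set has a plane spanner with stretch factor at most $\rho-\varepsilon$, and one can be computed in polynomial time. In particular, $t^*<\rho$.
\end{corollary}

The same bound holds for mutually visible sites among non-crossing constraint segments, the setting of~\cite{BK}. To see this, cut the constrained Delaunay triangulation along the constraints.

The result has two limitations. Our $\varepsilon$ is very small, and we do not compute it. Also, Theorems~\ref{thm:main} and~\ref{thm:exact} prove that the Delaunay triangulation is not optimal on surfaces, but we do not prove $t^*<t_D$ in the plane. That inequality follows if $t_D=\rho$, that is, if chains give the tight planar bound.

Our approach uses the inequality defining $\rho$ as a black box, and needs no knowledge of the extremal chains. We rebuild the triangulation inside certain thin regions. For each pair $u,v$ we then construct artificial chains that are as short as the segment $uv$, up to a small error, but whose paths are longer than those of the new graph. Applying the black box to these chains gives the improvement. Chains, and the device of rotating part of a chain about the center of a disk, are due to Xia~\cite{Xia}. That an added disk can raise the stretch factor was observed by Xia and Zhang~\cite{XZ}. The path in Section~\ref{sec:dich} is a variant of the direct path of~\cite{DFS}.

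Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to three lemmas, which are proved in Sections~\ref{sec:rebuild}--\ref{sec:dich}. Section~\ref{sec:concl} lists open problems. Theorem~\ref{thm:exact} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{chain} consists of disks $O_1,\dots,O_n$ in the plane and segments $g_i=a_ib_i$, $0\le i\le n$, called \emph{gates}, with two properties.
\begin{enumerate}
\item The points $a_{i-1},a_i,b_i,b_{i-1}$ lie in clockwise order on $\partial O_i$. Coincidences are allowed.
\item For $0<i<n$ we have $a_i\ne b_i$, and the center of $O_{i+1}$ is obtained from that of $O_i$ by a move of length $\ge0$ along the \emph{forward normal} of $g_i$. This is the unit normal that has $a_i$ on its left.
\end{enumerate}
The arcs $A_i$ from $a_{i-1}$ to $a_i$ and $B_i$ from $b_{i-1}$ to $b_i$ are the \emph{free arcs} of $O_i$. The chain is \emph{full} if $g_0$ and $g_n$ are single points, its \emph{terminals}.
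\end{definition}

\begin{definition}
A \emph{path} in a chain runs along free arcs and gates. A \emph{track} is a polyline $p_0\dots p_n$ with $p_i\in g_i$. The \emph{chain constant} $\rho$ is the least number such that, in every full chain, the shortest path between the terminals is at most $\rho$ times as long as any track.
\end{definition}

This is the constant of~\cite{Xia}. We allow consecutive disks to be equal, which is harmless, since deleting the gate between them cannot lower the ratio. A shortest track bends only at endpoints of gates, where the chain can be split. Hence the bound of~\cite{MCD} for straight tracks also bounds $\rho$. Our proof uses only $3/2<\rho<2$.

The \emph{cell} of $O_i$ is its part between $g_{i-1}$ and $g_i$. Gluing the cells along the gates gives the \emph{body} of the chain. A curve in the body from $g_0$ to $g_n$ meets the gates in order, so it yields a track that is no longer than itself.

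By property 2, the part of $O_{i+1}$ behind $g_i$ lies in $O_i$, and the part of $O_i$ ahead of $g_i$ lies in $O_{i+1}$. Applying this repeatedly gives the following; the second statement is Proposition~1 of~\cite{Xia}.

\begin{proposition}\label{prop:order}
In a full chain, every disk lies isometrically in the body as an extension of its cell. If the segment between the terminals is a track, then it enters the disks in order and leaves them in order.
\end{proposition}

Suppose the segment between the terminals is a track. We then put it on the $x$-axis, directed to the right, so that the points $a_i$ are above it. Let $O_i$ have radius $r_i$ and center $(t_i,\kappa_ir_i)$. Its intersection $[t_i-h_i,t_i+h_i]$ with the axis is its \emph{trace}. By Proposition~\ref{prop:order},
\begin{equation}\label{eq:lip}
|h_j-h_i|\le t_j-t_i\qquad(i\le j).
\end{equation}

The next definition compares chains with a graph $G$ on the sites.

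\begin{definition}
A \emph{link} is a chain in which the endpoints of the first and last gates are labeled by sites. It has \emph{surplus} $s$ if every path from an endpoint $p$ of the first gate to an endpoint $q$ of the last gate has length at least $d_G(p,q)+s$. It is \emph{safe} if it has surplus $0$ even after all free arcs are replaced by their chords.
\end{definition}

Surpluses add when links are concatenated, because a path that returns to a gate can be shortened along that gate. If a full chain is a link from $x$ to $y$ with surplus $s$, and it has a track of length $L$, then
\begin{equation}\label{eq:box}
d_G(x,y)\le\rho L-s .
\end{equation}

\begin{proposition}\label{prop:rot}
Let $O_i$ belong to a safe link inside a full chain, and let one of its free arcs be longer than its chord by $2s$. Rotate everything after $O_i$ about the center of $O_i$, so that this arc shrinks by $s$ and the other free arc grows by $s$. The result is a chain in which the link has surplus $s$. A curve in the body that contains the trace of $O_i$ can be repaired, by changing only that trace, at an extra length of at most $|\kappa_i|s$.
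\end{proposition}
\begin{proof}
Both properties of a chain are preserved. Every path through the link uses a free arc of $O_i$, and each of these now exceeds its original chord by at least $s$.

The trace has length $2r_i\sin\vartheta$, where $\cos\vartheta=|\kappa_i|$. Its right end is rotated by the angle $s/r_i$. Join the left end to the new right end inside $O_i$, which lies in the new body by Proposition~\ref{prop:order}. This chord has length $2r_i\sin(\vartheta\pm s/2r_i)\le2r_i\sin\vartheta+|\kappa_i|s$.
\end{proof}

\section{An Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

We fix positive constants $1\gg\gamma\gg\eta\gg\zeta\gg\xi$, each sufficiently small in terms of those before it, and put $\varphi=\gamma^3$. Unless stated otherwise, the positive constants $c,c_1,c_2,\dots$ and the constants in $O(\cdot)$ depend only on $\gamma$.

\begin{definition}\label{def:channel}
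A \emph{channel} is a sequence of distinct triangles $T_1,\dots,T_N$ of the surface together with edges $g_0,\dots,g_N$, its \emph{gates}, where $g_{i-1}$ and $g_i$ are two sides of $T_i$. The third side of $T_i$ is a \emph{wall edge}. With $r$ the circumradius of $T_1$, we require the following after unfolding into the plane.
\begin{enumerate}
\item Every gate has length at least $\varphi r/2$.
\item Every circumcenter is within $\eta r$ of that of $T_1$.
\item Every wall edge has length at most $\xi r$.
\item The total length $\lambda$ of the wall edges lies in $[\zeta r,2\zeta r]$.
\end{enumerate}
The \emph{core} consists of the triangles that are preceded, and also followed, by wall edges of total length at least $\lambda/3$.
\end{definition}

Thus a channel is a thin bundle of nearly parallel edges between two \emph{walls}. Its circumdisks and gates form a chain. To \emph{thin} a sequence of consecutive disks means to keep only the first and the last, with their common chord as the gate between them. If these two disks are equal, we keep one copy.

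The first lemma describes how a channel is modified.

\begin{lemma}[Proof in Section~\ref{sec:rebuild}]\label{lem:rebuild}
In any channel one can delete some gates interior to the core, and add segments inside the core without creating crossings, so that the following hold for the resulting graph.
\begin{enumerate}
\item[(a)] The core is a safe link.
\item[(b)] Some sequence of consecutive disks of the core can be thinned so that the core remains a chain and a safe link, and one of the kept disks has a free arc of length at least $c\zeta r$. We call this disk \emph{marked}.
\end{enumerate}
\end{lemma}

\paragraph{The graph $G$.} Choose a maximal family of channels, no two of which share a triangle. Apply Lemma~\ref{lem:rebuild} to each of them. The result $G$ is crossing-free and contains all boundary edges.

A deleted gate can be bypassed along the walls and an end gate of its channel, at an extra length of $O(\lambda)$. Therefore
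\begin{equation}\label{eq:sim}
d_G\le(1+O(\zeta))\,d_D .
\end{equation}

A shortest path on the surface consists of straight segments between sites. So it suffices to treat a pair $u,v$ whose shortest path is a segment $uv$ with no site in its interior. By~\eqref{eq:sim} we may assume that $uv$ is not an edge of $D$. Unfold the triangles that it crosses. By the angle condition, their circumdisks form a full chain $\cO$ with track $uv$. Its gates and the chords of its free arcs are edges of $D$.

The segment may enter a channel through a wall, and then the deleted gates can be missed. The second lemma shows that such an entry is either harmless or profitable.

\begin{lemma}[Proof in Section~\ref{sec:visits}]\label{lem:visits}
The chain $\cO$ can be cut along gates into safe links and \emph{broken pieces}. Each broken piece, and each link with more than one disk, lies in one chosen channel. A core crossed from end to end is one of the links.

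Suppose the safe links are replaced by links with the same labeled end gates and surpluses $s_k\ge0$, while the broken pieces are only moved rigidly. If the result is a full chain with a track of length $L$, then
\[
d_G(u,v)\le\rho L-\sum_ks_k-c\zeta\sum_{\text{broken pieces}}r,
\]
where $r$ is the radius associated with the channel of the piece.
\end{lemma}

The third lemma finds many places at which Proposition~\ref{prop:rot} can be used, unless $\cO$ has a short path anyway.

\begin{lemma}[Proof in Section~\ref{sec:dich}]\label{lem:dich}
Either $\cO$ has a path from $u$ to $v$ of length at most $(\rho-\gamma)\|uv\|$, or it has a set of disks with pairwise disjoint traces and total radius at least $c\|uv\|$, each of which satisfies $|\kappa_i|\le1/\rho-\gamma/2$ and one of the following.
\begin{enumerate}
\item[(i)] It has a free arc of length at least $\xi r_i/2$.
\item[(ii)] It is the marked disk of a chosen channel that $uv$ crosses from end to end.
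\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first alternative of Lemma~\ref{lem:dich}, inequality~\eqref{eq:sim} gives $d_G(u,v)\le(\rho-\gamma/2)\|uv\|$.

In the second alternative, call the given disks \emph{selected}. The disks of one channel nearly coincide. If one of them is selected, all their traces therefore overlap. Hence each link and each broken piece contains at most one selected disk.

For each selected disk of type (ii), thin its core as in Lemma~\ref{lem:rebuild}(b). The two kept disks have overlapping traces, in order, so $uv$ crosses their common chord and is still a track.

Now every selected disk $O_i$ outside the broken pieces lies in a safe link. It has a free arc that exceeds its chord by some amount $2s_i\ge c\xi^3r_i$. Apply Proposition~\ref{prop:rot} to each such disk. The traces are disjoint, so the repairs do not interfere. We obtain a track of length at most $\|uv\|+\sum|\kappa_i|s_i$, and Lemma~\ref{lem:visits} gives
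\[
d_G(u,v)\le\rho\|uv\|-\sum_i(1-\rho|\kappa_i|)\,s_i-c\zeta\sum_{\text{broken pieces}}r .
\]
Since $1-\rho|\kappa_i|\ge\gamma/2$, every selected disk contributes at least $c\xi^3r_i$ to one of the two sums. Thus $d_G(u,v)\le(\rho-c\xi^3)\|uv\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Collinear sets are trivial. Otherwise apply Theorem~\ref{thm:main} to a Delaunay triangulation of $S$. The wall edge of a triangle in a channel is its shortest side, so a channel is determined by its first triangle, its direction and its number of triangles. A maximal family can therefore be found greedily in polynomial time. The construction in Section~\ref{sec:rebuild} also takes polynomial time.
\end{proof}

\section{Proof of Lemma~\ref{lem:rebuild}}\label{sec:rebuild}

Write $g_i=a_ib_i$. Let $A(i,j)$ and $B(i,j)$ be the lengths of the two walls between $g_i$ and $g_j$.

Each wall edge is a short chord of a circle that nearly coincides with the first circumcircle. So the edges of wall $A$ are within an angle $O(\eta)$ of the tangent to that circle at $a_0$. The same holds for wall $B$ at $b_0$. Every segment joining the two walls is within $O(\eta)$ of being parallel to $g_0$. Both tangents make the same angle with the chord $g_0$, and the sine of this angle is at least $\varphi/4$. We draw two conclusions.
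\begin{itemize}
\item[(F1)] Vertices with index at most $i$ lie on or behind the line of $g_i$, and those with index at least $i$ lie on or ahead of it. The segments $a_ib_j$ and $b_ia_j$ lie in the part of the channel between $g_i$ and $g_j$.
\item[(F2)] Sliding one end of a segment that joins the walls a distance $s$ along its wall changes its length by at most $(1-c_1)s$.
\end{itemize}

Let $g_p$ and $g_q$ be the end gates of the core. Name the walls so that $A(p,q)\ge\lambda/7$. The routes that cross the core from one wall to the other through $g_i$ have lengths
\[
F^+(i)=A(p,i)+|g_i|+B(i,q),\qquad F^-(i)=B(p,i)+|g_i|+A(i,q).
\]
Put $\lambda_0=\lambda/(7\cdot6^3)$ and $\Delta=c_1\lambda_0/2$. For either sign, call $i\in[p,q]$ \emph{tight} if $F^\pm(i)\le\min F^\pm+\Delta$.

\paragraph{Choosing an interval.} Start with $J=[p,q]$ and both signs \emph{active}. Split $J$ into five consecutive closed intervals, each carrying at least a sixth of its $A$-length.

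If $+$ is active and the second interval has no index that is tight for $+$, replace $J$ by that interval, make $+$ inactive, and split again. Do the same for $-$ and the fourth interval. This happens at most twice. At the end:
\begin{itemize}
\item each of the five intervals has $A$-length at least $\lambda_0$;
\item an inactive sign has no tight index in $J$;
\item an active sign has a tight index in its own interval.
\end{itemize}

\paragraph{The modification.} Let $J=[j_0,j_1]$. We make up to three changes, in regions with disjoint interiors.
\begin{enumerate}
\item If $+$ is active, take a tight index $i$ in the second interval. Replace the gates strictly between $g_{j_0}$ and $g_i$ by the segment $a_{j_0}b_i$.
\item If $-$ is active, take a tight index $i$ in the fourth interval. Replace the gates strictly between $g_i$ and $g_{j_1}$ by the segment $b_ia_{j_1}$.
\item Let $c_2$ be small. Cut the third interval into $O(1/c_2)$ pieces, each of total wall length at most $c_2\lambda$. One piece, $W=[w,w']$, has $A(w,w')\ge c_3\lambda$. Replace the gates strictly inside $W$ by the shortest paths within $W$ from $a_w$ to $a_{w'}$ and from $b_w$ to $b_{w'}$.
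\end{enumerate}
All wall edges are kept. By (F1), no crossings arise.

\begin{proposition}\label{prop:margin}
For every $i\in J$ we have $d_G(a_p,b_q)\le F^+(i)-\Delta$ and $d_G(b_p,a_q)\le F^-(i)-\Delta$.
\end{proposition}
\begin{proof}
If a sign is inactive, its minimum is attained at a gate outside $J$. That gate is kept, and no index of $J$ is tight.

If $+$ is active with tight index $k$, then by (F2) the route through $a_{j_0}b_k$ has length at most
\[
F^+(k)-c_1A(j_0,k)\le\min F^++\Delta-c_1\lambda_0=\min F^+-\Delta .
\]
The sign $-$ is treated in the same way.
\end{proof}

\paragraph{Part (a).} The gates have nearly equal lengths, far larger than $\lambda$. So a shortest path between endpoints of $g_p$ and $g_q$ crosses no gate if they lie on the same wall, and exactly one gate otherwise. If it crosses no gate or a kept gate, then with chords in place of arcs it is a path of $G$. If it crosses a deleted gate, Proposition~\ref{prop:margin} applies.

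\paragraph{Part (b).} Thin the disks of $W$. Let $O$ and $O'$ be the first and the last of them.

The power of a point with respect to $O_{i+1}$, minus its power with respect to $O_i$, is an affine function. It is nonnegative behind $g_i$ and nonpositive ahead of $g_i$. Summing these functions and using (F1), we see that no vertex of $W$ is interior to $O$ or to $O'$.

If $O\ne O'$, the same sum shows that their radical axis is nearly parallel to the gates, with $g_w$ behind it and $g_{w'}$ ahead of it. So the circles meet in points $a'$ and $b'$ within $O(c_2\lambda)$ of $a_w$ and $b_w$, and the thinned sequence is a chain. If $O=O'$, put $a'=a_{w'}$ and $b'=b_{w'}$.

We claim that
\begin{equation}\label{eq:hull}
d_G(a_w,a_{w'})\le\|a_wa'\|+\|a'a_{w'}\| ,
\end{equation}
and likewise on wall $B$. The wall and the two new free arcs are graphs of functions over the same interval of the tangent direction. The wall vertices lie on or outside these arcs, and hence on or outside the polyline $a_wa'a_{w'}$. So any wall vertex on the inner side of the segment $a_wa_{w'}$ lies in the triangle $a_wa'a_{w'}$. The shortest path added in step 3 is therefore either that segment or a convex curve in that triangle. This proves~\eqref{eq:hull}.

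Consider a shortest path through the thinned core, with chords in place of arcs. If it crosses no gate or a kept gate, then~\eqref{eq:hull} gives a path of $G$ that is no longer. If it crosses a deleted gate or $a'b'$, its length is at least $F^\pm(i)-O(c_2\lambda)$ for some $i\in J$. For small $c_2$ this exceeds $F^\pm(i)-\Delta$, and Proposition~\ref{prop:margin} applies. So the thinned core is safe.

Finally, one of the arcs $a_wa'$ and $a'a_{w'}$ has length at least $c_3\lambda/3$. We mark its disk. \qed

\section{Proof of Lemma~\ref{lem:visits}}\label{sec:visits}

A triangle outside the cores has all its sides in $G$, so it is a safe link by itself. A core crossed from end to end is safe by Lemma~\ref{lem:rebuild}(a).

A \emph{visit} is a maximal sequence of consecutive triangles of $\cO$ that are also consecutive in one chosen channel. It remains to treat the visits that begin or end inside the core. Each such visit will be one piece. Reversing the direction if necessary, we assume that it begins in the core. It then begins on a wall, either at a wall edge or at $u$. Call this wall $A$; the naming is independent of that in Section~\ref{sec:rebuild}. Edges that join the two walls are called \emph{long}.

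For a broken piece we will cut the chain in two and apply~\eqref{eq:box} to each resulting full chain. The \emph{value} of such a collection is the sum of the right-hand sides of~\eqref{eq:box}, plus the lengths of any paths of $G$ that connect the chains. It is an upper bound on $d_G(u,v)$ once all broken pieces are gone. The initial value is $\rho L-\sum s_k$. We show that removing a broken piece lowers the value by at least $c\zeta r$.

One operation is used throughout. If a gate is a wall edge, we can end or begin a chain at either of its endpoints, by replacing the gate with the arc that it cuts off. This shortens no path and lengthens the track by at most $\xi r$. Any mismatch between endpoints is bridged by the wall edge, which is in $G$. The total cost is $O(\xi r)$.

\paragraph{Case 1: the visit ends on wall $A$.} A path between its ends that uses a long edge is longer than the whole wall. All other paths follow the wall, which is in $G$. So the piece is a safe link.

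\paragraph{Case 2: the visit ends on wall $B$.} We declare it broken. Any track spends a length $\ell\ge\varphi r/3$ in it. Its ends are joined in $G$, along the walls and an end gate, by a path of length $\ell+O(\lambda)$. Replace the piece by this path. The value drops by $(\rho-1)\ell-O(\lambda)\ge c\zeta r$.

\medskip
In the remaining cases the visit leaves through an end gate of the channel, say $g_N$. Let $g_k$ be the first gate of the channel that it crosses, and put $\mu=A(k,N)$. The piece begins within $\xi r$ of $a_k$. Let $c_4$ be small.

\paragraph{Case 3: $\mu\le c_4\lambda$.} We show that the piece is safe. Shortest paths to $a_N$ follow the wall. A shortest path to $b_N$ uses exactly one long edge $g_i$, and we may assume that $g_i$ was deleted. This path has length at least $|g_i|+B(i,N)$. Since $g_i$ is in the core, $B(i,N)\ge\lambda/3-\mu-\xi r$. By (F2), the path of $G$ along $A$ and then across $g_N$ has length at most
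\[
\xi r+\mu+|g_N|\le|g_i|+(1-c_1)B(i,N)+2\mu+2\xi r ,
\]
and this is smaller.

\paragraph{Case 4: $\mu>c_4\lambda$.} We declare the piece broken. End the preceding chain at $a_k$. We replace the piece by two disks that begin a new chain.

The second of these is the last disk $O$ of the channel, with exit gate $g_N$. Let $x\in\partial O$ be the point at arc length $\mu$ behind $a_N$. Both this arc and the wall have nearly constant direction, so $\|xa_k\|=O(\eta\mu)$. Let $z$ be the point of the track on $g_N$. The wall is transversal to $g_N$, so $\|xz\|\ge c\mu$.

Two points of $\partial O$ lie at arc length $\mu/2$ from $x$. They are in nearly opposite directions from $x$. So one of them, say $y$, satisfies $\angle yxz\le\pi/2+O(\zeta)$.

The first disk is the disk through $x$ and $y$ whose arc outside $O$ makes an angle of $0.3$ radians with the chord $xy$. This chord is the gate between the two disks. Put the new terminal $u'$ on the outer arc, at arc length $s=c_5\mu$ from $x$, and label it $a_k$. We take $c_5$ small. In particular, the outer arc exceeds its chord by at least $2s$.

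\emph{Surplus.} Paths from $u'$ to $x$ have length at least $s$. Paths from $u'$ to $y$ have length at least $s+\|xy\|$. Hence a path that reaches $a_N$ along the short free arc of $O$ has length at least $s+\mu-O(\zeta^2\mu)$. The other free arc of $O$ has length at least $|g_N|+cr-O(\mu)$, because $|g_N|\ge\varphi r/2$. On the other hand,
\[
d_G(a_k,a_N)\le\mu,\qquad d_G(a_k,b_N)\le\mu+|g_N| .
\]
So the new link has surplus $s-O(\zeta^2\mu)$.

\emph{Track.} Let $x'$ be the projection of $u'$ onto $xy$. Then $\|u'x'\|\le0.3s$ and $\|xx'\|\le s$. By the choice of $y$,
\[
\|x'z\|\le\|xz\|+O(\zeta s)+\frac{s^2}{2\|xz\|}\le\|xz\|+0.1s .
\]
The old track spent a length of at least $\|xz\|-O(\eta\mu+\xi r)$ in the piece. We replace that part by $u'x'z$.

Since $\rho<2$, the value drops by at least
\[
s-0.4\rho s-O(\eta\mu+\xi r)\ge s/10\ge c\zeta r .
\]

Each of these operations changes only its own piece and its ends, so they can all be performed together. \qed

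\section{Proof of Lemma~\ref{lem:dich}}\label{sec:dich}

Put $\kappa^*=1/\rho-\gamma$, and call $O_i$ \emph{central} if $|\kappa_i|\le\kappa^*$. We first show that a short path exists if the central disks have little boundary. We then show that a substantial amount of central boundary produces disks of type (i) or (ii). Through Proposition~\ref{prop:path}, the constants in $O(\cdot)$ are absolute.

Divide the disks greedily into \emph{blocks}. A block that starts with $O_i$ has \emph{size} $h=h_i$, and consists of the disks $O_j$ with $j\ge i$ and $t_j\le t_i+h/10$. The intervals $[t_i,t_i+h/10]$ of different blocks are disjoint and lie in $uv$. Hence the sizes sum to at most $10\|uv\|$. By~\eqref{eq:lip}, each disk of the block has $0.9h\le h_j\le1.1h$, and its trace contains $[t_i-0.8h,t_i+h]$.

\begin{proposition}\label{prop:low}
Let $0<\theta\le2$. In a block of size $h$, consider the free arcs of the disks with $|\kappa_j|\le0.9$. Their points within distance $\theta r_j$ of the axis have total length $O(\theta h)$.
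\end{proposition}
\begin{proof}
The point $o=(t_i,0)$ is interior to every disk of the block. Seen from $o$, the upper free arcs follow one another clockwise in the upper half-plane. So they occupy disjoint ranges of angles. The same holds for the lower arcs.

A disk with $|\kappa_j|\le0.9$ has radius less than $2.6h$ and contains the ball of radius $h/7$ about $o$. Hence the length of an arc of it is $O(h)$ times the angle that the arc subtends at $o$. The points in question are seen within an angle $O(\theta)$ of the axis.
\end{proof}

\begin{proposition}\label{prop:path}
Let $M$ be the total length of the free arcs of central disks. Then $\cO$ has a path from $u$ to $v$ of length at most $(\rho-2\gamma)\|uv\|+O(M/\gamma)$.
\end{proposition}
\begin{proof}
In a non-central disk, follow the \emph{near arc}, which is $A_i$ if $\kappa_i<0$ and $B_i$ if $\kappa_i>0$. Cross the entry gate first if necessary. In a central disk, stay on the current side. Start on the side required by the first non-central disk.

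The \emph{speed} at a point of this path is the $x$-component of its unit tangent. We divide the path into three parts:
\begin{itemize}
\item a \emph{fast} part, with speed at least $1/\rho+\gamma$;
\item a \emph{neutral} part of length $O(\sqrt\gamma)\|uv\|$, with speed at least $1/\rho-O(\gamma)$;
\item a \emph{slow} part of length $O(M/\gamma)$.
\end{itemize}
The speed integrates to $\|uv\|$. So the length $\Lambda$ of the path will satisfy
\[
(1/\rho+\gamma)\Lambda\le(1+O(\gamma^{3/2}))\|uv\|+O(M/\gamma),
\]
which gives the claim because $\rho^2>2$.

Arcs of central disks are put in the slow part. On a near arc, the speed at distance $y$ from the axis is $|\kappa_i|+y/r_i$. This is fast if $y\ge2\gamma r_i$ or $|\kappa_i|\ge0.9$. The remaining points of near arcs are neutral. By Proposition~\ref{prop:low} they have total length $O(\gamma)\|uv\|$.

A gate is crossed when non-central disks $O_i$ and $O_j$ have opposite signs and all disks between them are central. By symmetry assume $\kappa_i<-\kappa^*$ and $\kappa_j>\kappa^*$. The path crosses $g_{j-1}$ from $a_{j-1}$ to $b_{j-1}$. Let $\ell$ be the length of this gate, and let $m$ be the total length of the free arcs strictly between $O_i$ and $O_j$. If $m\ge\gamma\ell$, we put the gate in the slow part. Such gates have total length at most $M/\gamma$.

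Now let $m<\gamma\ell$. Let the gate have midpoint $(x_0,z\ell/2)$ and forward normal $(n_x,n_y)$. Then $|z|\le1$ and $n_x>0$, and the speed on the gate is $n_y$. Consider a disk through its endpoints whose arc ahead of the gate has angle $2\alpha$. Its radius is $r=\ell/(2\sin\alpha)$, and its center lies at signed distance $r\cos\alpha$ behind the midpoint. So its value of $\kappa$ is
\[
k(\alpha)=z\sin\alpha-n_y\cos\alpha .
\]

Let $\alpha_j$ be this angle for $O_j$ at $g_{j-1}$, and let $\alpha_i$ be the angle for $O_i$ at $g_i$. The endpoints of these two gates differ by at most $\gamma\ell$. Therefore
\[
k(\alpha_i)\le-\kappa^*+O(\gamma),\qquad k(\alpha_j)>\kappa^* .
\]
Passing to the next disk at a gate does not decrease $\alpha$. Passing from the entry gate of a disk to its exit gate decreases $\alpha$ by the length of its free arcs divided by its diameter. Hence $\alpha_j\ge\alpha_i-O(\gamma)$.

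Assume $z\ge0$. The other case is symmetric, with $O_i$ and $O_j$ exchanged. Then
\[
n_y\cos\alpha_i\ge\kappa^*-O(\gamma).
\]
If $n_y$ were negative, $\alpha_i$ would lie in $(\pi/2,\pi)$, where $k$ would be decreasing. This would give $k(\alpha_j)<0$. So $n_y\ge1/\rho-O(\gamma)$.

If $n_y\ge1/\rho+\gamma$, the gate is fast. Otherwise we call it neutral. In that case $n_x>0.7$ and $\cos\alpha_i\ge1-O(\gamma)$, so $\ell=O(\sqrt\gamma\,r_i)$ and $t_i\le x_0-r_i/2$. Moreover, $k(\alpha_j)>\kappa^*$ forces $\alpha_j\ge\pi/2$ or $\sin\alpha_j>\kappa^*$, so $t_j\ge x_0-2\ell$. Thus
\[
\ell=O(\sqrt\gamma)(t_j-t_i).
\]
The intervals $[t_i,t_j]$ of different crossings have disjoint interiors. So the neutral gates have total length $O(\sqrt\gamma)\|uv\|$.
\end{proof}

A point on a free arc of a central disk $O_i$ is \emph{high} if its distance from the axis is at least $\varphi r_i$. A block of size $h$ is \emph{rich} if its high points have total length at least $\varphi h$.

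Suppose the sizes of the rich blocks sum to at most $\varphi\|uv\|$. Then Proposition~\ref{prop:low} shows that $M$ is at most an absolute constant times $\varphi\|uv\|$. Since $\varphi=\gamma^3$, Proposition~\ref{prop:path} gives the first alternative of the lemma.

So assume that these sizes sum to more than $\varphi\|uv\|$. We now return to constants that depend on $\gamma$.

\begin{proposition}\label{prop:rich}
Every rich block contains a disk with $|\kappa|\le1/\rho-\gamma/2$ that is of type (i) or (ii).
\end{proposition}
\begin{proof}
Suppose the block has size $h$ and contains no such disk of type (i). Central disks in it have radius between $0.9h$ and $1.5h$.

We cover the high points greedily by \emph{runs}. A run starts with the first disk $O_i$ that has a high point and is not yet covered. It continues through $O_j$, within the block, as long as $t_j-t_i\le\eta^2h$ and the free arcs of $O_i,\dots,O_j$ have total length at most $\eta^2h$. It contains $O_i$, since the free arcs of $O_i$ are shorter than $\xi r_i/2$.

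Every gate of the run has one endpoint within $\eta^2h$ of a high point, and the other endpoint across the axis. So its vertical extent is at least $0.9\varphi r_i$, and its forward normal has $n_x\ge\varphi/3$. The centers move along these normals. It follows that the centers and radii in the run vary by $O(\eta^2h)$, and $\kappa$ varies by $O(\eta^2)$. The same holds for the next disk $O_{j+1}$ if $t_{j+1}-t_i\le\eta^2h$. In particular, all disks of a run have $|\kappa|\le1/\rho-\gamma/2$, so their free arcs are shorter than $\xi/2$ times their radii.

Each run except the last ends for one of two reasons. Either $t$ advances by more than $\eta^2h$, or a length of more than $\eta^2h$ accumulates on disks with $|\kappa|\le0.9$. By the definition of a block and by Proposition~\ref{prop:low}, there are $O(\eta^{-2})$ runs. So some run has free arcs of total length at least $c\eta^2h\ge100\zeta r_i$.

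The triangles of this run are distinct. This is obvious in the plane, and it is checked for surfaces in Appendix~\ref{app:distinct}. Take a part in the middle of the run whose wall length is about $1.5\zeta r_i$. It satisfies Definition~\ref{def:channel}. By maximality it shares a triangle with a chosen channel.

The radius of that channel is $(1+O(\eta))r_i$. In both the run and the channel, the wall edge of each triangle is its shortest side. So they continue through the same gates in both directions, until one of them ends. The channel has wall length at most $3\zeta r_i$, so it lies entirely in the run. Hence $uv$ crosses it from end to end, and its marked disk is of type (ii).
\end{proof}

Take one such disk from each rich block. Its trace contains the interval $[t_i,t_i+h/10]$ of the block. So the union of these traces has length at least $\varphi\|uv\|/10$. By the Vitali covering lemma, some pairwise disjoint traces among them have at least a third of this length. Their disks have total radius at least $\varphi\|uv\|/60$. This is the second alternative of the lemma. \qed

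\section{Conclusions}\label{sec:concl}

We have shown that the best plane spanner is strictly better than the chain constant. We have also shown that, on polyhedral surfaces, it is strictly better than the Delaunay triangulation in the worst case.

Two questions remain. The first is whether $t^*<t_D$ in the plane. It would suffice to prove $t_D=\rho$. The difficulty is that a planar triangulation also has edges outside a chain, and these may shortcut its concave corners. It would also suffice to obtain $\varepsilon\ge0.0017$, which is far beyond our estimates. The second question is whether $t^*<\pi/2$. Our channels are tiny, and an improvement of that size would seem to require rebuilding regions comparable to the empty disks.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:exact}}

The upper bound is the argument of~\cite{Xia}: a path in the chain of a segment $uv$ gives a path of $D$ that is no longer. For the lower bound we triangulate the cells of a chain, in the manner of the planar examples of~\cite{BDLSV,XZ}.

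Fix a full chain with terminals $u,v$. For small $\delta$, subdivide its nondegenerate free arcs into pieces of length between $\delta/2$ and $\delta$. Replace each cell by the inscribed polygon. Any triangulation of these polygons, glued along the gates, is a Delaunay surface. Indeed, the angle condition holds with equality inside a cell, and it holds at a gate by property 2 of a chain. Every track lies on this surface, so $\|uv\|$ is at most the length of the shortest track.

We triangulate the cells in order. In each cell we move a chord $xy$ from the entry gate to the exit gate, one vertex at a time. We move the endpoint whose graph distance $d$ from $u$ is smaller, unless it has already reached the exit gate. A new vertex is joined to the two ends of an existing edge, so earlier distances do not change.

Suppose $d(x)\le d(y)$ and $x$ moves to $x^+$. Then $d(x^+)=d(x)+\|xx^+\|$, provided $\|yx^+\|\ge\delta$. This proviso fails for only a bounded number of steps near the terminals, which causes a total error of $O(\delta)$.

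Once $y$ has reached the exit gate, the remaining triangles form a fan about $y$. By the triangle inequality, the other endpoint of the exit gate is then best reached either along its own subdivided arc or across the exit gate.

So, up to $O(\delta)$, the distance $d(v)$ is the length of a path in the chain with its arcs replaced by inscribed polylines. As $\delta\to0$, the lower limit of $d(v)/\|uv\|$ is therefore at least the ratio of the shortest path to the shortest track. Taking the supremum over all chains gives $\rho$. \qed

\subsection{The Triangles of a Run Are Distinct}\label{app:distinct}

Consider the run chosen in the proof of Proposition~\ref{prop:rich}. The estimates on directions at the start of Section~\ref{sec:rebuild} hold for it as well. It enters and leaves each triangle through the two longer sides. So if a triangle repeats, the run goes around a cycle and crosses some edge twice in the same direction.

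Let $ab$ and $a'b'$ be the two unfolded copies of this edge. By orientability, $a'$ is the copy of $a$, and both lie on the same wall. The copies have equal length. Both walls make the same angle with the gates up to $O(\eta)$, so this angle must be $\pi/2+O(\eta)$.

Let $uv$ cross the copies at $z$ and $z'$, and let $z''$ be the copy of $z$ on $a'b'$. The vector $z''-z$ is a convex combination of $a'-a$ and $b'-b$. Hence it is perpendicular to $a'b'$ up to $O(\eta)$. The segment $zz'$ makes an angle of at least $\varphi/4$ with $a'b'$, because $n_x\ge\varphi/3$.

In the triangle $zz''z'$, the angle at $z$ is therefore smaller than the angle at $z''$. So $\|z''z'\|<\|zz'\|$, and this also holds trivially if $z''=z'$. But $z''$ and $z$ are the same point of the surface. This contradicts the fact that $uv$ is a shortest path.

\end{document}
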